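\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathsf W}
\newcommand{\C}{\mathbb C}
\newcommand{\Pt}{{\rm P}_{\rm II}}
\newcommand{\Ptn}{{\rm P}^{(n)}_{\rm II}}

\begin{document}

\title[The noncommutative PII hierarchy]
{The Hamiltonian Structure of the Noncommutative Second Painlev\'e Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

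\begin{abstract}
We show that every member of the fully noncommutative second Painlev\'e hierarchy, together with its time flows, is a polynomial Hamiltonian system over an arbitrary associative algebra. The canonical coordinates are explicit, and one residue formula gives all the Hamiltonians. They are in involution and define a closed one-form. The result covers the scalar hierarchy of Mazzocco and Mo and the matrix, vector and integro-differential hierarchies. We prove the Painlev\'e property for operator valued solutions, with an unbounded noncommuting constant, and construct an entire tau function. For the $n$-th integro-differential equation the result is sharp: Cauchy data belong to a meromorphic solution if and only if they are square integrable against $\exp(c|x|^{1/2n})$ for every $c$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the second Painlev\'e hierarchy when the unknown $w$ takes values in an associative algebra. Its first member is
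$$
\Pt:\qquad w_{zz}=2w^3+zw+\tfrac12(sw+ws)+\alpha ,
$$
where $\alpha$ is a scalar and $s$ is a constant element of the algebra, which need not commute with $w$. The $n$-th member is the equation of order $2n$
\begin{equation}\label{pii}
\Ptn:\qquad K_n+\sum_{l=1}^{n-1}t_lK_l=zw+\tfrac12(sw+ws)+\alpha .
\end{equation}
Here $\p={\rm d}/{\rm d}z$, $\W_\pm f=wf\pm fw$, and
\begin{equation}\label{rec}
K_0=w,\qquad J_k=(\p-\W_-\p^{-1}\W_-)K_k,\qquad K_{k+1}=(\p-\W_+\p^{-1}\W_+)J_k .
\end{equation}
The dependence on the scalar times $t_1,\dots,t_{n-1}$ is governed by the noncommutative mKdV flows
\begin{equation}\label{flows}
(2k+1)\frac{\p w}{\p t_k}+J_k=0,\qquad k=1,\dots,n-1 .
\end{equation}
We put $t_0=-z$, $t_n=1$ and $t=(t_0,\dots,t_{n-1})$.

Besides the scalar hierarchy, (\ref{pii}) contains three families that arise in the study of Fredholm determinants of Airy type.
\begin{itemize}
\item The matrix hierarchy of Gordoa, Pickering and Zhu \cite{GPZ}, and its fully noncommutative form due to Tarricone \cite{Tar}. For $n=1$ see \cite{RR,BC}.
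\item The vector hierarchy of Cafasso and Tarricone \cite{CT}, which begins with the coupled system of Claeys and Doeraene \cite{CD}.
\item The integro-differential hierarchy of Krajenbrink \cite{Kra} and of Bothner, Cafasso and Tarricone \cite{BCT}. It begins with the equation found by Amir, Corwin and Quastel \cite{ACQ} in their study of the KPZ equation,
\begin{equation}\label{acq}
u_{zz}(z,x)=\Big(z+x+2\int u(z,x')^2\,{\rm d}\nu(x')\Big)u(z,x).
\end{equation}
\end{itemize}

For scalar $w$ and $s=0$, Mazzocco and Mo \cite{MM} found canonical coordinates in which (\ref{pii}) and (\ref{flows}) have polynomial Hamiltonians and the Painlev\'e property. Their Hamiltonians are spectral invariants corrected by shifts, which come from the time dependence of the coordinates. This work led to the sigma form of the hierarchy \cite{BM}. Recently Alameddine, Marchal and Laub \cite{AM,MAL} obtained explicit Hamiltonians for the scalar hierarchy by a symmetry reduction of the fourth Painlev\'e hierarchy.

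The relation between spectral invariants and isomonodromic Hamiltonians was studied for matrix connections in \cite{GMR,BHH}. For $\mathfrak{sl}_2$, coordinates in which the shifts disappear were obtained in \cite{MA} by solving differential systems, but they are not canonical in general. The Hamiltonian form of the matrix equation with $n=1$ is well known \cite{Kaw,BCR}. To our knowledge, no Hamiltonian description of the higher members and their time flows has been given for any of the three families above.

We give such a description over the free algebra, so that it holds in all these cases at once. Let
\begin{equation}\label{theta}
\Theta_k=\frac{\lambda^{2k+1}}{2k+1},\qquad \Theta=\sum_{k=0}^nt_k\Theta_k,\qquad T=\frac{\p\Theta}{\p\lambda},\qquad
\xi=\big((2n+1)\Theta\big)^{\frac1{2n+1}}=\lambda+O(\lambda^{-1}).
\end{equation}
From noncommuting variables $y_1,\dots,y_{2n}$ we form $y(\lambda)=\sum_jy_j\xi^{-j}$ and
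\begin{equation}\label{param}
Y=\begin{pmatrix}0&y(\lambda)\\ y(-\lambda)&0\end{pmatrix},\qquad g=\sqrt{1+Y^2}+Y,\qquad R=g\sigma_3g^{-1}.
\end{equation}
All functions of $\lambda$ are expanded at infinity, and $\sigma_1,\sigma_3$ are Pauli matrices. The Lax matrix is
\begin{equation}\label{lax}
\A=\tfrac12(TR)_+-\tfrac12s\sigma_3-\frac{\alpha}{\lambda}\sigma_1 ,
\end{equation}
where $(\cdot)_+$ is the polynomial part. Our coordinates and Hamiltonians are
\begin{gather}
Q_i=y_{2i-1},\qquad P_i=-2y_{2n+2-2i},\qquad i=1,\dots,n,\label{PQ}\\
H_k=\frac12\res\frac{\Theta_k}{T}\Tr\big(\A^2-\A_0^2\big),\qquad \A_0=\tfrac12(T-s)\sigma_3,\qquad k=0,\dots,n-1.\label{ham}
\end{gather}
We prove three results.
\begin{enumerate}
\item An explicit invertible polynomial change of variables turns (\ref{pii}) and (\ref{flows}) into the Hamiltonian system defined by $H_0,\dots,H_{n-1}$, with no shifts. Moreover $\{H_j,H_k\}=0$ and $\p_{t_j}H_k=\p_{t_k}H_j$ (Theorem \ref{th:ham}).
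\item Let $s$ be a self-adjoint operator, possibly unbounded, let $\alpha=0$, and let the Cauchy data be suitably weighted Hilbert--Schmidt operators. Then the solution is meromorphic on $\C^n$, and $\sum H_k\,{\rm d}t_k$ is the logarithmic differential of an entire function. The same holds for matrices of any size with arbitrary $s$ and $\alpha$ (Theorem \ref{th:pain}).
\item For the integro-differential equation of order $2n$, we determine exactly which Cauchy data belong to a solution that is meromorphic in $z$ (Theorem \ref{th:id}).
\end{enumerate}

The parametrization (\ref{param}) is a formal series version of the Holstein--Primakoff coordinates on the sphere \cite{HP}. Two of its features matter here. Expanding in $\xi$ rather than $\lambda$ makes the coordinates canonical and removes the shifts. The coordinates are also odd in $w$, unlike those of \cite{MM}, and this allows the reduction to vectors. The Hamiltonian vector fields are computed by the usual coadjoint orbit argument, as in \cite{MM}, written in the calculus of cyclic words of Kontsevich \cite{Kon}.

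The theorems of Malgrange and Miwa \cite{Mal,Miw}, which give the Painlev\'e property in \cite{MM}, concern systems of finite rank. We use instead the factorization of divergent Gevrey series. Domrin introduced this method for matrix soliton equations \cite{D1,D2}, and it has since been applied to finite systems of Painlev\'e type \cite{DSu}. The new step is an estimate that converts the decay of the data along the spectrum of $s$ into the Gevrey class of the series (Lemma \ref{le:gev}).

\begin{remark}
In infinite dimension our analytic results require $\alpha=0$, since the identity operator is not Hilbert--Schmidt. We prove that the decay condition is necessary only for the $z$-evolution of the integro-differential hierarchy.
\end{remark}

Sections \ref{se:hier} and \ref{se:iso} set up the hierarchy and its isomonodromic problem. The coordinates are constructed in Section \ref{se:can} and the Hamiltonians in Section \ref{se:ham}. Section \ref{se:pain} contains the proof of the Painlev\'e property, and Section \ref{se:id} treats the vector and integro-differential hierarchies.

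\section{The noncommutative $\Pt$ hierarchy}\label{se:hier}

We work with Laurent series in $\lambda^{-1}$ whose coefficients are $2\times2$ matrices over an associative $\C$-algebra. We write $X_-=X-X_+$, and $\res X$ is the coefficient of $\lambda^{-1}$. A prime always means $\p_\lambda$. Put $X^\sigma(\lambda)=\sigma_1X(-\lambda)\sigma_1$. A series $R$ is called \emph{admissible} if
$$
R=\sigma_3+O(\lambda^{-1}),\qquad R^2=1,\qquad R^\sigma=-R .
$$
If two distinct series satisfy the first two conditions, the leading coefficient $c$ of their difference anticommutes with $\sigma_3$. Hence
\begin{equation}\label{uniq}
[\sigma_3,c]=2\sigma_3c\neq0 .
\end{equation}

Let $\mathcal D$ be the algebra freely generated over $\C[t,\alpha]$ by $s,w,\p w,\p^2w,\dots$. The derivation $\p$ satisfies $\p t_0=-1$ and annihilates $s,\alpha,t_1,\dots,t_{n-1}$. Let
$$
\B=-\tfrac12\lambda\sigma_3+w\sigma_1 .
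$$

\begin{lemma}\label{le:res}
There is a unique series $R[w]=\sigma_3+O(\lambda^{-1})$ over $\mathcal D$ with $R^2=1$ and $\p R=[\B,R]$. It is admissible. Writing $R[w]=r_0+r_1\sigma_1+r_2\sigma_3\sigma_1+r_3\sigma_3$, we have
\begin{equation}\label{r12}
r_1=-2\sum_{k\ge0}K_k\lambda^{-2k-1},\qquad r_2=2\sum_{k\ge0}J_k\lambda^{-2k-2}.
\end{equation}
In particular the recursion (\ref{rec}), with zero constants of integration, produces differential polynomials.
\end{lemma}

\begin{proof}
Since ${\rm ad}\,\sigma_3$ is invertible on off-diagonal matrices, the standard recursion \cite{DS} gives a series $V=1+O(\lambda^{-1})$, with $V-1$ off-diagonal, such that $V^{-1}(\p-\B)V$ is diagonal. Then $R=V\sigma_3V^{-1}$ is a solution. Its coefficient of $\lambda^{-j}$ is a differential polynomial in $w$, homogeneous of weight $j$ if $\p^iw$ has weight $i+1$.

For two distinct solutions, the top term of the equation would give $[\sigma_3,c]=0$, against (\ref{uniq}). Uniqueness and $\B^\sigma=\B$ imply $R^\sigma=-R$, so $r_0,r_1$ are odd in $\lambda$ and $r_2,r_3$ are even. In components the equation reads
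$$
\p r_0=\W_-r_1,\quad \p r_1=-\lambda r_2+\W_-r_0,\quad \p r_2=-\lambda r_1-\W_+r_3,\quad \p r_3=-\W_+r_2 .
$$
Eliminating $r_0$ and $r_3$ gives (\ref{rec}) and (\ref{r12}).
\end{proof}

Define $\mathcal L_k$ by $r_2+r_3=2\sum_{k\geq0}\mathcal L_k\lambda^{-2k}$. The component equations give $\mathcal L_0=\frac12$ and
$$
K_k=(\p+\W_+)\mathcal L_k,\qquad \p\mathcal L_{k+1}=(\p-\W_+)(\p-\W_-\p^{-1}\W_-)(\p+\W_+)\mathcal L_k .
$$
This is the factorized form of the Lenard recursion for $w_z-w^2$ \cite{OS,Tar}. Thus (\ref{pii}) is the hierarchy of \cite{MM} when $w$ is scalar and $s=0$. Up to a rescaling, it is the hierarchy of \cite{Tar} when $s$ is a diagonal matrix and $\alpha=t_1=\dots=t_{n-1}=0$.

\begin{example}
We have $J_0=w_z$, $K_1=w_{zz}-2w^3$ and $J_1=w_{zzz}-3(w^2w_z+w_zw^2)$. In general $K_k=\p^{2k}w+\cdots$ and $J_k=\p^{2k+1}w+\cdots$, where the dots are nonlinear terms of lower order.
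\end{example}

\section{Isomonodromic problem}\label{se:iso}

For an admissible series $R$, define $\A$ by (\ref{lax}), and for $k=0,\dots,n-1$ put
$$
M_k=\tfrac12(\Theta_kR)_+,\qquad \rho_k=\Theta_k/T=O(\lambda^{-1}),\qquad N_k=(\rho_k\A)_- .
$$
Since $T$ is monic of degree $2n$, the matrix $\A$ and the class of $R$ modulo $O(\lambda^{-2n-1})$ determine each other. We also have
\begin{equation}\label{basic}
\A=\tfrac12TR-\tfrac12s\sigma_3+O(\lambda^{-1}),\qquad M_k=(\rho_k\A)_+,\qquad M_k^\sigma=M_k,\qquad N_k^\sigma=N_k .
\end{equation}
In particular
\begin{equation}\label{zero}
[M_k|_{\lambda=0},\sigma_1]=0 .
\end{equation}
The isomonodromic problem is the system $\Psi'=\A\Psi$, $\p_{t_k}\Psi=M_k\Psi$, which leads to
\begin{equation}\label{zc}
\p_{t_k}\A=M_k'+[M_k,\A],\qquad k=0,\dots,n-1 .
\end{equation}
This extends the Lax pairs of \cite{FN,CJM,Tar}. In the scalar case with $s=0$, the Lax matrix of \cite{MM} is $2\A(2\lambda)$.

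\begin{lemma}\label{le:lax}
If $R=R[w]$, then $M_0=-\B$ and
$$
\p\A-\B'-[\B,\A]=\Big(\sum_{k=0}^nt_kK_k-\tfrac12(sw+ws)-\alpha\Big)\sigma_3\sigma_1 .
$$
\end{lemma}

\begin{proof}
The first claim follows from $R[w]=\sigma_3-2w\sigma_1\lambda^{-1}+\cdots$. Let $X=\frac12TR$, so that $\p X=-\frac12R+[\B,X]$. Taking polynomial parts and using (\ref{r12}),
$$
\p X_+-\B'-[\B,X_+]=\big([\B,X_-]\big)_+=-\tfrac12[\sigma_3,\res X]=\sum_{k=0}^nt_kK_k\,\sigma_3\sigma_1 .
$$
The other two terms of $\A$ contribute $[\B,\frac12s\sigma_3+\alpha\lambda^{-1}\sigma_1]=-\big(\frac12(sw+ws)+\alpha\big)\sigma_3\sigma_1$.
\end{proof}

\section{Canonical coordinates}\label{se:can}

\begin{lemma}\label{le:param}
Over any algebra, (\ref{param}) is a bijection between series $y=O(\lambda^{-1})$ and admissible series $R$. Its inverse is
\begin{equation}\label{inv}
y=\big(\sqrt{R\sigma_3}\big)_{12}.
\end{equation}
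For every $j$, the first $j$ coefficients of $y$ and of $R-\sigma_3$ are polynomials in each other.
\end{lemma}

\begin{proof}
Given $y$, we have $g^{-1}=\sqrt{1+Y^2}-Y=\sigma_3g\sigma_3$ and $g^\sigma=g$. Hence $R=g^2\sigma_3$ is admissible and (\ref{inv}) holds.

Given $R$, let $g=\sqrt{R\sigma_3}=1+O(\lambda^{-1})$. From $\sigma_3(R\sigma_3)\sigma_3=(R\sigma_3)^{-1}$ we get $\sigma_3g\sigma_3=g^{-1}$. So the off-diagonal part of $g$ is $Y=\frac12(g-g^{-1})$, and the diagonal part is $\frac12(g+g^{-1})=\sqrt{1+Y^2}$. Finally $g^\sigma=g$, so $Y$ has the form (\ref{param}). The last claim follows from the binomial series.
\end{proof}

The series $\xi$ is odd in $\lambda$ and has coefficients in $\C[t]$. We call the coefficients $y_1,\dots,y_{2n}$ of the expansion $y=\sum_{j\ge1}y_j\xi^{-j}$ the \emph{coordinates} of $R$. They determine $\A$, and they are polynomials in $s$, $t$ and the coefficients of $\A$.

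Let $\F$ be the algebra freely generated over $\C[t,\alpha]$ by $s,y_1,\dots,y_{2n}$. Let $\tr:\F\to\F/[\F,\F]$ be the projection onto cyclic words, and put $\Tr X=\tr(X_{11}+X_{22})$. Over $\F$ we take $y_j=0$ for $j>2n$.

A \emph{variation} is a derivation $\delta$ from $\F$ to an algebra containing $\F$, which annihilates $t$, $\alpha$ and $s$. The cyclic derivatives of $H\in\F/[\F,\F]$ are the unique elements of $\F$ such that, for all variations,
$$
\delta H=\sum_i\tr\Big(\delta P_i\frac{\p H}{\p P_i}+\delta Q_i\frac{\p H}{\p Q_i}\Big).
$$
For matrices they are the gradients with respect to the trace form. The Hamiltonian derivation $X_H$ is the variation given by $X_HQ_i=\p H/\p P_i$ and $X_HP_i=-\p H/\p Q_i$. It is characterized by $\omega(\delta,X_H)=\delta H$ for all $\delta$, where
$$
\omega(\delta_1,\delta_2)=\sum_{i=1}^n\tr(\delta_1P_i\,\delta_2Q_i-\delta_2P_i\,\delta_1Q_i).
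$$
We put $\{H,H^*\}=X_HH^*$ and recall that $[X_H,X_{H^*}]=X_{\{H,H^*\}}$ \cite{Kon,Gin}. Finally, $\p_k$ denotes the partial derivative with respect to $t_k$ at fixed $y_1,\dots,y_{2n}$ and $\lambda$.

\begin{theorem}\label{th:can}
\begin{enumerate}
\item The coordinates of $R[w]$ have the form
$$
y_j=(-1)^{j-1}\p^{j-1}w+\big(\text{polynomial in }t,w,\dots,\p^{j-2}w\big),\qquad j=1,\dots,2n .
$$
Hence they identify $\F$ with the quotient of $\mathcal D$ by the differential ideal of $\Ptn$.
\item For variations $\delta_1,\delta_2$ and $\eta_i=(\delta_ig)g^{-1}$,
\begin{equation}\label{kk}
\omega(\delta_1,\delta_2)=\tfrac12\res T\Tr\big(R[\eta_1,\eta_2]\big)=\res\Tr\big(\A[\eta_1,\eta_2]\big).
\end{equation}
\item $\p_k\A=M_k'$ for $k=0,\dots,n-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By (\ref{inv}), $y=-\frac12(r_1+r_2)$ up to terms that are nonlinear in the coefficients of $R-\sigma_3$. At order $\lambda^{-j}$ these terms contain only $w,\dots,\p^{j-2}w$. The passage from powers of $\lambda$ to powers of $\xi$ is unitriangular over $\C[t]$, so the formula follows from (\ref{r12}). The quotient of $\mathcal D$ is freely generated by $s,w,\dots,\p^{2n-1}w$, and a triangular substitution is invertible.

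(2) The two residues agree by (\ref{basic}), because $[\eta_1,\eta_2]=O(\lambda^{-2})$. We have
$$
\Tr\big(R[\eta_1,\eta_2]\big)=-\Tr\sigma_3\big(\delta_1(g^{-1})\,\delta_2g-\delta_2(g^{-1})\,\delta_1g\big).
$$
Insert $g^{\pm1}=C\pm Y$, where $C=\sqrt{1+Y^2}$ is diagonal. The mixed terms are traceless. The term $\Tr(\sigma_3\delta_1C\delta_2C)$ is symmetric in $\delta_1,\delta_2$ and cancels. What remains is $2\Tr(\sigma_3\delta_1Y\delta_2Y)$.

Now $T=\xi^{2n}\xi'$, so $\res T\xi^{-i-j}$ equals $1$ if $i+j=2n+1$ and vanishes otherwise. Hence the middle expression in (\ref{kk}) is
$$
\res T\tr\big(\delta_1y(\lambda)\delta_2y(-\lambda)-\delta_1y(-\lambda)\delta_2y(\lambda)\big)
=2\sum_{i+j=2n+1}(-1)^j\tr(\delta_1y_i\,\delta_2y_j).
$$
By (\ref{PQ}) this equals $\omega(\delta_1,\delta_2)$.

(3) Differentiating $\xi^{2n+1}=(2n+1)\Theta$ gives $\p_k\xi=\rho_k\xi'$. The series $R$ depends on $t$ and $\lambda$ only through $\xi$, so $\p_kR=\rho_kR'$. Therefore $\p_k(TR)=\Theta_k'R+\Theta_kR'=(\Theta_kR)'$, and we take polynomial parts.
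\end{proof}

Statement (2) says that $P_i,Q_i$ are Darboux coordinates for the Kostant--Kirillov form. Statement (3) is the property of the auxiliary coordinates $u_1,\dots,u_{2n}$ that are built recursively in \cite{MM}. Here a single set of coordinates has both properties.

\begin{example}\label{ex:coord}
For $n=1$ we get $Q_1=w$ and $P_1=2w_z$. For $n=2$, using $\xi=\lambda+\frac{t_1}{3\lambda}+\cdots$, we get
\begin{align*}
Q_1&=w, & P_1&=2w_{zzz}-5(w^2w_z+w_zw^2)-ww_zw+\tfrac43t_1w_z,\\
Q_2&=w_{zz}-\tfrac32w^3+\tfrac13t_1w, & P_2&=2w_z .
\end{align*}
\end{example}

\section{Hamiltonians and time flows}\label{se:ham}

Since $T$ is monic, the functions $H_k$ in (\ref{ham}) are traces of polynomials in $P_i,Q_i,s,t,\alpha$.

\begin{theorem}\label{th:ham}
Let $D_k=\p_k+X_{H_k}$ for $k=0,\dots,n-1$.
\begin{enumerate}
\item $D_k\A=M_k'+[M_k,\A]$.
\item $\{H_j,H_k\}=0$ and $\p_jH_k=\p_kH_j$. In particular the $D_k$ commute.
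\item Under the identification of Theorem \ref{th:can}, $D_0=-\p$ and $(2k+1)D_kw=-J_k$.
\end{enumerate}
Consequently, in any algebra, $\Ptn$ is equivalent to
$$
\frac{\p Q_i}{\p z}=\frac{\p\mathcal H^{(n)}}{\p P_i},\qquad \frac{\p P_i}{\p z}=-\frac{\p\mathcal H^{(n)}}{\p Q_i},\qquad \mathcal H^{(n)}=-H_0 ,
$$
and, on its solutions, the time flows (\ref{flows}) are equivalent to
$$
\frac{\p Q_i}{\p t_k}=\frac{\p H_k}{\p P_i},\qquad \frac{\p P_i}{\p t_k}=-\frac{\p H_k}{\p Q_i},\qquad k=1,\dots,n-1 .
$$
\end{theorem}

\begin{proof}
(1) Let $\delta$ be a variation and $\eta=(\delta g)g^{-1}$. Then $\delta\A=\frac12(T[\eta,R])_+$ is a polynomial, so
\begin{equation}\label{dH}
\delta H_k=\res\Tr(N_k\,\delta\A)=\tfrac12\res T\Tr\big(R[N_k,\eta]\big).
\end{equation}
By (\ref{basic}), the series $R+\epsilon[R,N_k]$ is admissible over $\F[\epsilon]/(\epsilon^2)$. Write its coordinates as $y_j+\epsilon Xy_j$. This defines a variation $X:\F\to\F$, and by Lemma \ref{le:param}
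$$
XR=[R,N_k]+O(\lambda^{-2n-1}).
$$
Hence $\eta_X=(Xg)g^{-1}$ satisfies $[\eta_X+N_k,R]=O(\lambda^{-2n-1})$. As $T\eta=O(\lambda^{2n-1})$, we may replace $\eta_X$ by $-N_k$ in (\ref{kk}). Comparison with (\ref{dH}) gives $\omega(\delta,X)=\delta H_k$, so $X=X_{H_k}$.

It follows that $X_{H_k}\A=([\A,N_k])_+$. Since $M_k+N_k=\rho_k\A$ commutes with $\A$, we have $[\A,N_k]=[M_k,\A]$, which is a polynomial by (\ref{zero}). Thus $X_{H_k}\A=[M_k,\A]$. Adding $\p_k\A=M_k'$ proves (1).

(2) Using (\ref{kk}), the relation $[\A,N_k]=-[\A,M_k]$ and cyclicity, we find
$$
\{H_j,H_k\}=\omega(X_{H_j},X_{H_k})=\res\Tr\big(\A[N_j,N_k]\big)=\res\Tr\big(\A[M_j,M_k]\big).
$$
The last residue is $-\alpha\Tr(\sigma_1[M_j,M_k])|_{\lambda=0}$, which vanishes by (\ref{zero}).

Next put $h_k=\frac12\res\rho_k\Tr\A^2$. By Theorem \ref{th:can}(3),
$$
\p_jh_k-\p_kh_j=\tfrac12\res(\p_j\rho_k-\p_k\rho_j)\Tr\A^2+\res\Tr(N_kM_j'-N_jM_k').
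$$
Integrating by parts, the second term equals
$$
\res\Tr(N_kM_j'+M_kN_j')=\res\Tr\big(\rho_k\A(\rho_j\A)'\big)=\tfrac12\res(\rho_k\rho_j'-\rho_j\rho_k')\Tr\A^2 .
$$
It cancels the first term, because
$$
\p_j\rho_k-\p_k\rho_j=\frac{\Theta_j\Theta_k'-\Theta_k\Theta_j'}{T^2}=\rho_j\rho_k'-\rho_k\rho_j' .
$$
The difference $h_k-H_k$ is the value of $h_k$ at $y=0$, $\alpha=0$, so also $\p_jH_k=\p_kH_j$. Finally, $[D_j,D_k]$ is the Hamiltonian derivation of $\p_jH_k-\p_kH_j+\{H_j,H_k\}=0$.

(3) By Lemma \ref{le:lax} and part (1), the derivations $-\p$ and $D_0$ agree on $t$, $\alpha$, $s$ and the coefficients of $\A$. These generate $\F$, so $D_0=-\p$.

Now compare the coefficients of $\lambda^{2n-1}$ in $D_k\A=M_k'+[\A,N_k]$. On the left we get $-(D_kw)\sigma_1$. The polynomial $M_k'$ has degree at most $2n-2$. By (\ref{basic}) and (\ref{r12}), the off-diagonal part of $\res N_k$ is $J_k\sigma_3\sigma_1/(2k+1)$. So on the right we get $\frac12[\sigma_3,\res N_k]=J_k\sigma_1/(2k+1)$, as claimed.

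Since $D_k$ commutes with $\p$, its values on $w,\dots,\p^{2n-1}w$ are the $z$-derivatives of $-J_k/(2k+1)$. This gives the last statement.
\end{proof}

\begin{example}
For $n=1$,
$$
\mathcal H^{(1)}=\tr\big(\tfrac14P_1^2-Q_1^4-(z+s)Q_1^2-2\alpha Q_1\big).
$$
For $n=2$, in the coordinates of Example \ref{ex:coord},
\begin{align*}
\mathcal H^{(2)}=\tr\Big(&\tfrac12P_1P_2+\tfrac12Q_1^2P_2^2-\tfrac14(Q_1P_2)^2-\tfrac1{12}t_1P_2^2-\big(Q_2-\tfrac13t_1Q_1\big)^2\\
&-3Q_1^3Q_2-\tfrac14Q_1^6-(z+s)Q_1^2-2\alpha Q_1\Big).
\end{align*}
The second and third terms would merge for scalar $w$. Thus the noncommutative Hamiltonian cannot be read off from the scalar one.
\end{example}

\begin{remark}\label{re:even}
Conjugation by $\sigma_3$ shows that $H_k$ is invariant under $(y,\alpha)\mapsto(-y,-\alpha)$. It also vanishes at $y=0$, $\alpha=0$. So for $\alpha=0$ every word in $H_k$ contains at least two of the letters $y_j$.
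\end{remark}

\section{The Painlev\'e property}\label{se:pain}

Let $S$ be a self-adjoint operator, possibly unbounded, on a separable Hilbert space $\mathfrak h$. For $\kappa>0$, let $\I_\kappa$ be the space of operators $v$ such that the Hilbert--Schmidt norms
$$
\|v\|_c=\big\|e^{c|S|^\kappa}\,v\,e^{c|S|^\kappa}\big\|_{\rm HS}
$$
are finite for all $c\ge0$. These norms are submultiplicative. The space $\I_\kappa$ is stable under multiplication by $S$ on either side, and the operator trace is defined and cyclic on words in $S$ and at least two elements of $\I_\kappa$. A function with values in $\I_\kappa$ is called holomorphic if it is holomorphic for each norm.

We assume that $s=S+s_0$ with $s_0\in\I_\kappa$, and that $\alpha=0$ unless $\dim\mathfrak h<\infty$. By Remark \ref{re:even}, the $H_k$ are then well defined functions on $\I_\kappa^{2n}$. Taking $\dim\mathfrak h<\infty$ and $S=0$ gives the matrix hierarchy with arbitrary $s$ and $\alpha$.

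\begin{theorem}\label{th:pain}
Let $0\le\ell\le n-1$, $m=2\ell+1$ and $\kappa=m/2n$. Prescribe Cauchy data $w,\p w,\dots,\p^{2n-1}w\in\I_\kappa$ at a point $t^0\in\C^n$, and let $t_0,\dots,t_\ell$ vary. Then $\Ptn$ and the flows (\ref{flows}) with $k\le\ell$ have a unique holomorphic $\I_\kappa$-valued solution near $t^0$ with these data. There is an entire function $\tau$ on $\C^{\ell+1}$, with $\tau(t^0)=1$, such that $\tau w$ extends to an entire $\I_\kappa$-valued function and
\begin{equation}\label{tau}
{\rm d}\log\tau=\sum_{k=0}^{\ell}H_k\,{\rm d}t_k .
\end{equation}
In particular $w$ and all the $P_i,Q_i$ are meromorphic on $\C^{\ell+1}$.
\end{theorem}

Uniqueness is clear, since the equations determine the Taylor series. For existence we first solve the problem in formal power series over the free algebra, and then prove convergence.

\subsection{Formal solution}

Let $\F_0$ be the algebra $\F$ with $t=t^0$ and with $\alpha$ fixed. Let $\A^0=(A_{ij})$ be the Lax matrix over $\F_0$. We write
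$$
A_{11}=\tfrac12(\lambda^{2n}-s)+A_{11}^*,\qquad A_{22}=-\tfrac12(\lambda^{2n}-s)+A_{22}^* .
$$
The Laurent polynomials $A_{11}^*,A_{22}^*,A_{12},A_{21}$ have degree less than $2n$. Therefore the equations
\begin{equation}\label{ric}
\begin{aligned}
\lambda^{2n}f&=\tfrac12(sf+fs)-f'-A_{21}-fA_{11}^*+A_{22}^*f+fA_{12}f,\\
\lambda^{2n}h&=\tfrac12(sh+hs)+h'+A_{12}+h(A_{22}^*+fA_{12})-(A_{11}^*-A_{12}f)h
\end{aligned}
\end{equation}
determine series $f=\sum_{k\ge1}f_k\lambda^{-k}$ and $h=\sum_{k\ge1}h_k\lambda^{-k}$ recursively. They express the fact that
$$
\Lambda=G\A^0G^{-1}+G'G^{-1}\quad\text{is diagonal, where}\quad G=\begin{pmatrix}1&h\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ f&1\end{pmatrix}.
$$

The series $\hat R_0=G^{-1}\sigma_3G$ satisfies $\hat R_0'=[\A^0,\hat R_0]$. By (\ref{uniq}) it is the only solution of the form $\sigma_3+O(\lambda^{-1})$ with square $1$. Since $(\A^0)^\sigma=-\A^0$, it is admissible. Both $[\A^0,\hat R_0]$ and $[\A^0,R]$ are $O(\lambda^{-1})$, so (\ref{uniq}) also gives $\hat R_0=R+O(\lambda^{-2n-1})$. With (\ref{basic}) this implies
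\begin{equation}\label{Lam}
\Lambda_+=\A_0|_{t=t^0}.
\end{equation}

We now use formal power series in $t_k-t_k^0$, $k\le\ell$, whose coefficients are Laurent series in $\lambda^{-1}$. Such a series is called polynomial if each coefficient is a polynomial in $\lambda$. Put $\theta=\sum_{k\le\ell}(t_k-t_k^0)\Theta_k$ and
$$
a=e^{\theta}h=\sum_{j}a_j\lambda^j,\qquad b=e^{-\theta}f=\sum_jb_j\lambda^{-j},\qquad
\Gamma=\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ b&1\end{pmatrix}.
$$
There is a unique $\Phi=1+O(\lambda^{-1})$ such that $\Phi\Gamma$ is polynomial. This is the formal Birkhoff factorization \cite{Mul}. It is found order by order in $t-t^0$, because $\Gamma(t^0)=G$ acts invertibly on series that are $O(\lambda^{-1})$. At $t^0$ we have $\Phi\Gamma=1$, so $(\Phi\Gamma)^{-1}$ is polynomial too.

Define an operator $\K$, acting on the right on series $\varphi=\sum_{i\ge1}\varphi_i\lambda^{-i}$, by
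$$
\varphi\K=\big((\varphi a)_+b\big)_-,\qquad \K_{ij}=\sum_{l\ge0}a_{i+l}b_{l+j}.
$$
Modulo any fixed power of $t-t^0$, only finitely many $a_j$ with $j>0$ are nonzero, and they all vanish at $t^0$. Hence $(1+\K)^{-1}$ and
$$
\log\Delta=\sum_{p\ge1}\frac{(-1)^{p-1}}p\sum_{i\ge1}\tr(\K^p)_{ii}
$$
are well defined formal series.

\begin{proposition}\label{pr:formal}
The formal solution of the flows $D_0,\dots,D_\ell$ with the given data has
\begin{equation}\label{wsol}
w=\sum_{j\ge1}b_j\big((1+\K)^{-1}\big)_{j1}.
\end{equation}
Along this solution, $H_k-\p_{t_k}\log\Delta$ is independent of $t$ for $k\le\ell$.
\end{proposition}

\begin{proof}
\emph{The solution.} Let $Z=\Phi e^{\theta\sigma_3/2}G=\Phi\Gamma e^{\theta\sigma_3/2}$ and $\hat R=\Phi\sigma_3\Phi^{-1}$. Both $Z$ and $Z^{-1}$ are polynomial, and $Z(t^0)=1$. Separating the two parts of $(\p_{t_k}Z)Z^{-1}=(\p_{t_k}\Phi)\Phi^{-1}+\frac12\Theta_k\hat R$ gives
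\begin{equation}\label{sato}
(\p_{t_k}Z)Z^{-1}=\tfrac12(\Theta_k\hat R)_+,\qquad (\p_{t_k}\Phi)\Phi^{-1}=-\tfrac12(\Theta_k\hat R)_- .
\end{equation}
Thus $\p_{t_k}\hat R=\frac12[\hat R,(\Theta_k\hat R)_-]$. This system is invariant under $\hat R\mapsto-\hat R^\sigma$, and $\hat R(t^0)=\hat R_0$. So $\hat R$ is admissible. By (\ref{zero}) and (\ref{sato}), $Z|_{\lambda=0}$ commutes with $\sigma_1$. Define
\begin{equation}\label{At}
\A(t)=Z\A^0Z^{-1}+Z'Z^{-1}=\Phi\big(\Lambda+\tfrac12\theta'\sigma_3\big)\Phi^{-1}+\Phi'\Phi^{-1}.
\end{equation}
The first expression gives $\A(t)_-=-\alpha\sigma_1/\lambda$. The second, with (\ref{Lam}), gives $\A(t)_+=\frac12(T\hat R)_+-\frac12s\sigma_3$. So $\A(t)$ is the Lax matrix (\ref{lax}) of $\hat R$. It satisfies (\ref{zc}) by (\ref{sato}), and it equals $\A^0$ at $t^0$. By Theorem \ref{th:ham}(1), the coordinates of $\hat R$ form the required solution.

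Let $(\varphi,\psi)$ be the second row of $\Phi$. The second row of $\Phi\Gamma$ is $(\varphi+\chi b,\chi)$ with $\chi=\psi+\varphi a$. As it is polynomial, $\chi=1+(\varphi a)_+$ and $\varphi(1+\K)=-b_-$. The $(2,1)$ entry of $\res\hat R$ is $2\varphi_1=-2w$, which gives (\ref{wsol}).

\emph{The determinant.} We compute a formal version of Widom's variational formula \cite{Wid,CGL}. From $\p_{t_k}a=\Theta_ka$ and $\p_{t_k}b=-\Theta_kb$ we obtain
$$
\varphi\,\p_{t_k}\K=\Big(\big((\varphi a)_-\Theta_k\big)_+b\Big)_- .
$$
This operator factors through the polynomials of degree at most $2k$. By cyclicity, $\p_{t_k}\log\Delta$ is the trace of the following map on such polynomials:
$$
p\longmapsto\big((\varphi a)_-\Theta_k\big)_+,\qquad\text{where now }\ \varphi(1+\K)=(pb)_- .
$$
For the row $v=(-\varphi,\ p+(\varphi a)_-)$, the product $v\Gamma$ is polynomial. Hence so is $v\Phi^{-1}=v\Gamma(\Phi\Gamma)^{-1}$. Let $U=\sum_{j\ge0}U_j\lambda^{-j}$ be the second row of $\Phi^{-1}$ and $V$ the second column of $\Phi$, so that $UV=1$. Since $v_+=(0,p)$, we get $v=(pU)_+\Phi$, and therefore $(\varphi a)_-=-(pU)_-V$.

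The map is thus $p\mapsto-((pU)_-V\Theta_k)_+$. In the basis $\lambda^l$, the coefficient $U_j$ contributes to the $j$ diagonal entries with $0\le l<j$. Summing them,
\begin{equation}\label{widom}
\p_{t_k}\log\Delta=\res\Theta_k\tr(U'V)=-\res\Theta_k\tr(\Phi^{-1}\Phi')_{22}.
\end{equation}

On the other hand, (\ref{At}) gives $\Phi^{-1}\A(t)\Phi=\A_0+E$ with $E=\Lambda_-+\Phi^{-1}\Phi'=O(\lambda^{-1})$. The terms $\rho_kE^2$ and $\rho_ks\sigma_3E$ have no residue, so
$$
H_k=\tfrac12\res\Theta_k\Tr(\sigma_3E)=\tfrac12\res\Theta_k\Tr\big(\sigma_3\Lambda_-+\Phi^{-1}\Phi'\big)+\p_{t_k}\log\Delta .
$$
Here $\Lambda$ does not depend on $t$. Neither does $\Tr(\Phi^{-1}\Phi')$: its $t_j$-derivative is $\big(\Tr((\p_{t_j}\Phi)\Phi^{-1})\big)'$, which vanishes by (\ref{sato}) because $\Tr\hat R=0$.
\end{proof}

\subsection{Convergence}

We now substitute the operator $s$ and the given Cauchy data, whose coordinates $y_j$ lie in $\I_\kappa$. The coefficients of $A_{12},A_{21}$ then lie in $\I_\kappa$, and those of $A_{11}^*,A_{22}^*$ lie in $\C+\I_\kappa$.

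\begin{lemma}\label{le:gev}
For all $c\ge0$ and $\varepsilon>0$ there is a constant $C$ such that
$$
\|f_k\|_c+\|h_k\|_c\le C\,\varepsilon^k\,(k!)^{1/m},\qquad k\ge1 .
$$
\end{lemma}

\begin{proof}
Divide (\ref{ric}) by $\lambda^{2n}$ and insert $s=S+s_0$. Each right hand side becomes a finite sum of terms of three kinds:
\begin{itemize}
\item $\frac12\lambda^{-2n}$ times the product of $S$ and one unknown;
\item $\pm\lambda^{-2n}$ times the derivative of one unknown;
\item $\lambda^{-e}$, with $e\ge1$, times a product of at most two unknowns and one element of a fixed finite set $\mathcal C\subset\C\cup\I_\kappa$.
\end{itemize}
In the terms without unknowns, the element of $\mathcal C$ belongs to $\I_\kappa$.

Expand $f_k$ and $h_k$ completely by iterating these equations. For a constant $L_0$ depending only on $n$, the number of resulting monomials is at most the coefficient of $\zeta^k$ in the solution $\mathcal N=O(\zeta)$ of $\mathcal N=L_0\zeta(1-\zeta)^{-1}(1+\mathcal N)^2$. This solution is analytic at $0$. So there are at most $C_0^k$ monomials, with $C_0$ depending only on $n$.

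Consider a monomial obtained with $j$ steps of the first kind, $i$ of the second and $p$ of the third. Then $2nj+(2n+1)i+p\le k$. The monomial is a number of modulus at most $k^i$, times a product of $j$ letters $S$ and $p$ elements of $\mathcal C$. At least one of these elements lies in $\I_\kappa$.

Fix $d>0$. Let $M\ge1$ bound the moduli of the scalars in $\mathcal C$ and the norms $\|\cdot\|_{c+d}$ of its other elements. From $(\kappa dx^\kappa)^q\le q!\,e^{\kappa dx^\kappa}$ for $x\geq0$ we get
$$
\big\|S^qe^{-d|S|^\kappa}\big\|\le(q!)^{1/\kappa}(\kappa d)^{-q/\kappa}.
$$
Every block of letters $S$ is adjacent to an element of $\I_\kappa$, so this estimate applies to each block. The $c$-norm of the monomial is therefore at most $k^iM^p(j!)^{1/\kappa}(\kappa d)^{-j/\kappa}$.

Put $l=k-2nj$ and $\beta=(\kappa d)^{-1/m}$. Using $1/\kappa=2n/m$, $j!\le k^j$, $p\le l$ and $i\le l/(2n+1)$, we bound this by
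$$
k^{k/m}\,\beta^{k-l}\Big(Mk^{\frac1{2n+1}-\frac1m}\Big)^l .
$$
Since $m<2n+1$, the bracket is less than $\beta$ for large $k$. For such $k$, both $\|f_k\|_c$ and $\|h_k\|_c$ are at most $(C_0\beta e^{1/m})^k(k!)^{1/m}$. As $d$ is arbitrary and $C_0$ does not depend on it, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pain}]
Let $(t_0,\dots,t_\ell)$ range over a ball centred at the initial point. The polynomial $\theta$ has degree at most $m$. Cauchy's inequality on $|\lambda|=j^{1/m}$ gives a constant $L\ge1$ such that the coefficients $e_j^\pm$ of $e^{\pm\theta}$ satisfy $|e_j^\pm|\le L^j(j!)^{-1/m}$ on the ball.

Apply Lemma \ref{le:gev} with $\varepsilon=1/(16L)$, and use $j!\,k!\le(j+k)!\le2^{j+k}j!\,k!$. For $j\ge1$, the series $a_j=\sum_ke^+_{j+k}h_k$ and $b_j=\sum_ke^-_kf_{j+k}$ then converge uniformly, and
$$
\|a_j\|_c\le C_cL^j(j!)^{-1/m},\qquad \|b_j\|_c\le C_c(2\varepsilon)^j(j!)^{1/m}.
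$$
Put $\mu_i=(i!)^{1/m}(2L)^{-i}$ and define block matrices
$$
\mathsf a_{il}=\mu_i\mu_l\,a_{i+l},\qquad \mathsf b_{lj}=\frac{b_{l+j}}{\mu_l\mu_j},\qquad i,j\ge1,\quad l\ge0 .
$$
Then $\|\mathsf a_{il}\|_c\le C_c2^{-i-l}$ and $\|\mathsf b_{lj}\|_c\le C_c2^{-l-j}$. So $\mathsf a$ and $\mathsf b$ are Hilbert--Schmidt operators between direct sums of copies of $\mathfrak h$, and they depend holomorphically on $t$. Moreover $(\mathsf{ab})_{ij}=\mu_i\K_{ij}/\mu_j$.

For trace class operators $\mathsf k$, both $\det(1+\mathsf k)$ and $\det(1+\mathsf k)(1+\mathsf k)^{-1}$ are entire functions of $\mathsf k$ \cite[Chapters 3 and 5]{Sim}. Define
\begin{equation}\label{det}
\Delta=\det(1+\mathsf{ab}),\qquad w=\mu_1\big(\mathsf b(1+\mathsf{ab})^{-1}\big)_{01}=\mu_1\big(\mathsf b-\mathsf b(1+\mathsf{ab})^{-1}\mathsf{ab}\big)_{01}.
\end{equation}
In the last expression, the outer factors $\mathsf b$ absorb the weights $e^{c|S|^\kappa}$. Hence $\Delta$ and $\Delta w$ are holomorphic on the ball, the latter with values in $\I_\kappa$.

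Since $\mathsf a(t^0)=0$, the Taylor series of $w$ and $\log\Delta$ at $t^0$ are those of Proposition \ref{pr:formal}. They do not depend on the ball, so $\Delta$ and $\Delta w$ are entire. By the identity theorem, $w$ satisfies the equations on the connected set $\Delta\ne0$, and $H_k-\p_{t_k}\log\Delta$ is a constant $c_k$ there. The function $\tau=\Delta\exp\sum_{k\le\ell}c_k(t_k-t_k^0)$ has the required properties.
\end{proof}

Formula (\ref{det}) expresses the solution of the Cauchy problem directly in terms of the Cauchy data, without Stokes matrices.

\section{The vector and integro-differential hierarchies}\label{se:id}

Let $\nu$ be a positive $\sigma$-finite Borel measure on $\mathbb R$, and let $\langle u,v\rangle=\int uv\,{\rm d}\nu$ be the bilinear form on $L^2(\nu)$. We take $\mathfrak h=\C\oplus L^2(\nu)$, $\alpha=0$ and
$$
s=S=\begin{pmatrix}0&0\\0&2x\end{pmatrix},\qquad w=\hat u:=\begin{pmatrix}0&\langle u,\cdot\rangle\\ u&0\end{pmatrix}.
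$$
Let $*$ be the anti-automorphism of $\mathcal D$ that reverses words. A $*$-invariant element of $\mathcal D$ that is odd in $w$ takes, at $w=\hat u$, a value of the form $\hat v$.

\begin{lemma}\label{le:red}
The elements $K_k$, $J_k$ and $y_j$ are odd in $w$ and $*$-invariant.
\end{lemma}

\begin{proof}
Uniqueness in Lemma \ref{le:res} gives $R[-w]=\sigma_3R[w]\sigma_3$, which proves oddness. Consider the anti-automorphism
$$
\iota\begin{pmatrix}X_{11}&X_{12}\\X_{21}&X_{22}\end{pmatrix}=\begin{pmatrix}X_{22}^*&-X_{12}^*\\-X_{21}^*&X_{11}^*\end{pmatrix}.
$$
It satisfies $\iota\B=-\B$ and $\iota\sigma_3=-\sigma_3$, so uniqueness gives $\iota R=-R$. Thus $r_1$ and $r_2$ are $*$-invariant. Also $\iota(R\sigma_3)=(R\sigma_3)^{-1}$, whence $\iota g=g^{-1}$, $\iota Y=-Y$ and $y^*=y$.
\end{proof}

Define $K_k[u]$ by $K_k|_{w=\hat u}=\widehat{K_k[u]}$. Then $\Ptn$ reduces to
\begin{equation}\label{id}
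K_n[u]+\sum_{l=1}^{n-1}t_lK_l[u]=(z+x)u .
\end{equation}
The two operators in (\ref{rec}) act on vectors as
\begin{gather*}
v\mapsto\p v+\big(\p^{-1}(u\otimes v-v\otimes u)\big)u,\\
v\mapsto\p v-\big(\p^{-1}(u\otimes v+v\otimes u)\big)u-2\big(\p^{-1}\langle u,v\rangle\big)u,
\end{gather*}
where $u\otimes v=u\langle v,\cdot\rangle$. Up to a factor ${\rm i}$, these are the recursion operators of \cite{BCT,CT}. So for $t_1=\dots=t_{n-1}=0$, equation (\ref{id}) is the integro-differential hierarchy, after the change $(z,x)\mapsto(-z,-x)$ when $n$ is even. A measure with finite support gives the vector hierarchy. For $n=1$ we get (\ref{acq}).

By Lemma \ref{le:red} we can write $Q_i=\hat q_i$ and $P_i=\frac12\hat p_i$. The Hamiltonians $H_k$ become polynomials in $t$ and in the integrals $\langle v,x^e\tilde v\rangle$, where $v,\tilde v$ range over the $p_i$ and $q_i$.

\begin{theorem}\label{th:id}
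\begin{enumerate}
\item Equation (\ref{id}) and its time flows are equivalent to the commuting Hamiltonian flows
$$
\frac{\p q_i}{\p t_k}=\frac{\delta H_k}{\delta p_i},\qquad \frac{\p p_i}{\p t_k}=-\frac{\delta H_k}{\delta q_i},\qquad k=0,\dots,n-1,
$$
where the gradients are taken with respect to $\langle\cdot,\cdot\rangle$.
\item Fix $z_0,t_1,\dots,t_{n-1}\in\C$ and $u_0,\dots,u_{2n-1}\in L^2(\nu)$. Equation (\ref{id}) has an $L^2(\nu)$-valued solution that is meromorphic on $\C$, regular at $z_0$ and satisfies $\p^ju(z_0)=u_j$, if and only if
\begin{equation}\label{cond}
\int e^{c|x|^{1/2n}}|u_j(x)|^2\,{\rm d}\nu(x)<\infty\qquad\text{for all }c>0\text{ and }j=0,\dots,2n-1 .
\end{equation}
\item If (\ref{cond}) holds with the exponent $1/2n$ replaced by $(2\ell+1)/2n$, where $\ell\le n-1$, then the solution is meromorphic in $(z,t_1,\dots,t_\ell)\in\C^{\ell+1}$.
\end{enumerate}
\end{theorem}

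\begin{proof}
For $\alpha=0$, Lemma \ref{le:red} and Theorem \ref{th:ham}(3) show that the $D_k$ commute with $*$ and with $w\mapsto-w$. So the elements $D_ky_j$ again take values of the form $\hat v$. Since $\tr(\hat u\hat v)=2\langle u,v\rangle$, the form $\omega$ restricts to $\sum_i\langle{\rm d}p_i\wedge{\rm d}q_i\rangle$. This proves (1).

The hypothesis in (3) says that $\hat u_j\in\I_\kappa$, so Theorem \ref{th:pain} applies. All Taylor coefficients of the resulting solution have the form $\hat v$, and hence $w=\hat u$. This proves (3), and the case $\ell=0$ is the sufficiency in (2).

For the necessity, let $u$ be a meromorphic solution. Each monomial of $K_k[u]$ is a derivative of $u$ times a product of scalars $\langle\p^iu,\p^ju\rangle$. Thus (\ref{id}) takes the form
$$
\p^{2n}u+\sum_{j<2n}c_j(z)\,\p^ju=xu,
$$
where the scalar functions $c_j$ are holomorphic away from the poles of $u$. On each bounded set of $x$ this is a linear equation with bounded operator coefficients. So $u$ is obtained by solving it separately for each $x$.

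Choose $\phi$ such that the line $z=z_0+e^{{\rm i}\phi}r$, $r\in\mathbb R$, contains no pole and
$$
\gamma=\min_{\zeta^{4n}=1}\big|\operatorname{Re}(e^{{\rm i}\phi}\zeta)\big|>0 .
$$
Fix $L\ge1$. For $|x|\ge1$ put $\varkappa=|x|^{1/2n}$ and $\mathbf u=(\varkappa^{-j}\p^ju)_{j=0}^{2n-1}\in\C^{2n}$. On $|r|\le L$ we have
$$
\frac{{\rm d}\mathbf u}{{\rm d}r}=e^{{\rm i}\phi}(\varkappa\,\mathsf J+\mathsf E)\mathbf u .
$$
Here $\mathsf J$ is a constant unitary matrix with $\mathsf J^{2n}=\operatorname{sign}x$, and $\|\mathsf E\|\le C_L$ uniformly in $x$. Decompose $\mathbf u$ into its orthogonal components $\mathbf u_\zeta$ in the eigenspaces of $\mathsf J$, and put
$$
F(r)=\sum_\zeta\operatorname{sign}\operatorname{Re}(e^{{\rm i}\phi}\zeta)\,|\mathbf u_\zeta(r)|^2 .
$$
For $\varkappa\ge\max(1,2C_L/\gamma)$ we obtain
$$
\frac{{\rm d}F}{{\rm d}r}\ge\gamma\varkappa|\mathbf u|^2\ge\gamma\varkappa|F|,\qquad \Big|\frac{{\rm d}\mathbf u}{{\rm d}r}\Big|\le2\varkappa|\mathbf u| .
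$$
Suppose $F(0)\ge0$. Integrating over $[0,1/\varkappa]$ gives $F(1/\varkappa)\ge\gamma e^{-4}|\mathbf u(0)|^2$. Integrating further gives
$$
|\mathbf u(L)|^2\ge F(L)\ge\gamma e^{-4}e^{\gamma(\varkappa L-1)}|\mathbf u(0)|^2 .
$$
If $F(0)<0$, the same argument applied to $-F(-r)$ gives this bound at $-L$. In both cases
$$
\varkappa^{-4n}e^{\gamma L\varkappa}\sum_j|u_j(x)|^2\le\frac{e^5}{\gamma}\sum_{j,\pm}\big|\p^ju(z_0\pm e^{{\rm i}\phi}L,x)\big|^2 .
$$
The right hand side is $\nu$-integrable. As $L$ is arbitrary and $\gamma$ does not depend on it, (\ref{cond}) follows.
\end{proof}

\begin{example}
For $n=1$ we have $q_1=u$, $p_1=4u_z$, and the Hamiltonian of (\ref{acq}) is
$$
\mathcal H^{(1)}=\tfrac18\langle p_1,p_1\rangle-2\langle q_1,q_1\rangle^2-2\langle q_1,(z+x)q_1\rangle .
$$
The Cauchy data $(u_0,u_1)$ belong to a meromorphic solution exactly when $e^{c\sqrt{|x|}}u_0$ and $e^{c\sqrt{|x|}}u_1$ lie in $L^2(\nu)$ for every $c$.

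For the Fermi measure ${\rm d}\nu=e^{x}(1+e^{x})^{-2}{\rm d}x$ and any $n$, all polynomially bounded data satisfy the hypothesis of Theorem \ref{th:id}(3) with $\ell=n-1$. The corresponding solutions are therefore meromorphic in all the times.
\end{example}

\end{document}
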